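\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Dessins and the duality between vertices and faces]
{Grothendieck's Dessins d'Enfants and the Duality between Vertices and Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Zhou's formulas for the Schur expansion
and the affine coordinates of the partition function of dessins d'enfants.
In the Schur basis, the operator that sums over the black vertices
is symmetric by duality and triangular by a cancellation in pairs, so it is diagonal.
The proof uses no representation theory, no differential equations,
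and no results on the KP hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

A graph drawn on a surface has a dual, in which vertices and faces trade places.
For a dessin d'enfant, that is, a covering of the sphere branched only over $0$, $1$ and $\infty$,
such a duality comes from exchanging two of the branch points.
The usual generating series of dessins conceals this symmetry,
since it records the degrees of the faces but only the numbers of the vertices.
We will see that the symmetry, once restored, does half of the work of computing the series.

The formula in question is the main theorem of Zhou \cite{Zhou}:
\begin{equation} \label{eqn:Main}
Z_{Dessins} = \sum_{\mu \in \cP} s_\mu \cdot \prod_{e \in \mu} \frac{s\,(u+c(e))(v+c(e))}{h(e)}.
\end{equation}
Here $s$, $u$, $v$ mark edges, black vertices and white vertices,
$\cP$ is the set of partitions, $s_\mu$ is a Schur function,
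and a box $e$ of $\mu$ has content $c(e)$ and hook length $h(e)$.
It comes with a fermionic companion, which gives the affine coordinates of $Z_{Dessins}$
on the Sato Grassmannian.

One known route to \eqref{eqn:Main} goes through differential equations.
Zhou starts from the KP property and the Virasoro constraints \cite{Zog, KZ},
turns the constraints into recursions for the affine coordinates,
and checks a closed formula against them.
Expansions of this kind can also be obtained by computing how cut-and-join operators
act on Schur functions, see e.g. \cite{WLZZ}.
Chapuy and Do{\l}\k{e}ga \cite{CD} prove a far more general statement for Jack polynomials,
without representation theory,
by showing that both sides satisfy the same partial differential equations.
For matrix model treatments see \cite{AC, AMMN}.

The other route is older, and it is the shortest one we know of in the literature.
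It is followed by Goulden and Jackson \cite[proof of Theorem 3.1]{GJ},
whose expansion specializes to \eqref{eqn:Main}; see also \cite[Proposition 4.2]{WY},
and \cite{GH} for a version with Jucys--Murphy elements.
It combines the following results:
(1) Frobenius' count of factorizations in a finite group by irreducible characters.
(2) Frobenius' theorem that the irreducible characters of $S_d$
are the coefficients expressing power sums in Schur functions.
(3) The hook-content formula.
The combination takes a few lines,
because the difficulty of multiplying permutations has been absorbed by (1) and (2).
The former needs the character theory of finite groups.
The standard proof of the latter \cite[I.7]{Mac} needs in addition induced characters,
the Jacobi--Trudi formula and the Cauchy identity.

Of all these ingredients we keep only the Cauchy identity and the hook-content formula.
Neither involves a product of permutations,
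and each is proved in a few lines in the Appendix.
Everything else is replaced by Proposition \ref{prop:Diagonal},
whose proof observes that one matrix is both symmetric and triangular.

The statement of that Proposition is well known from character theory,
and both devices in its proof have a history.
The cancellation over a column group goes back to the theory of Young symmetrizers \cite[\S 4.2]{FH}.
Operators that are triangular and self-adjoint are Macdonald's tool
for constructing his polynomials \cite[VI.3--4]{Mac}.
The closest argument we know is that of F\'eray and \'Sniady \cite[\S 2]{FS},
who identify certain signed sums with zonal polynomials through triangularity and orthogonality.
Our contribution is to apply the two devices directly to the operator that counts dessins.
We have not seen this done before.

The paper has the following plan.
Section 2 fixes the definitions.
Section 3 states and proves both of Zhou's formulas.
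Section 4 applies the same argument to clean dessins,
and Section 5 contains some closing comments.
The classical identities that we use are proved in the Appendix.

\section{Preliminaries}

In this Section we set up notation for dessins, symmetric functions and fermions.

\subsection{Dessins as pairs of permutations}

The dessin partition function of \cite{KZ, Zhou} is $Z_{Dessins} = e^{F_{Dessins}}$, where
\[
F_{Dessins} = \sum_{k,l,m\geq 1}\frac{1}{m!} \sum_{\mu_1, \dots, \mu_m \geq 1}
N_{k,l}(\mu_1, \dots, \mu_m)\, s^{\mu_1+\cdots+\mu_m} u^k v^l\, p_{\mu_1} \cdots p_{\mu_m}.
\]
The number $N_{k,l}(\mu_1, \dots, \mu_m)$ counts connected dessins with $k$ black vertices,
$l$ white vertices, and $m$ labelled faces containing poles of orders $\mu_1, \dots, \mu_m$.
Each is weighted by the inverse order of its group of label-preserving automorphisms.
Thus an unlabelled dessin $\Gamma$ enters $F_{Dessins}$ with weight $1/|\Aut \Gamma|$.

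For $\sigma \in S_d$, let $\ell(\sigma)$ be the number of cycles of $\sigma$,
and let $p_\sigma$ be the product of one factor $p_n$ for each cycle of length $n$.
A dessin with edges numbered $1, \dots, d$ is the same thing as a pair $\alpha, \beta \in S_d$
generating a transitive group \cite[Chapter 1]{LZ}:
$\alpha$ and $\beta$ rotate the edges around the black and the white vertices,
and the $n$-cycles of $\beta\alpha$ correspond to the poles of order $n$.
Each $\Gamma$ gives $d!/|\Aut \Gamma|$ such pairs.
An arbitrary pair splits uniquely into transitive pairs on its orbits,
so the exponential formula gives
\begin{equation} \label{eqn:Pairs}
Z_{Dessins} = 1 + \sum_{d \geq 1} s^d Z^{(d)}, \qquad
Z^{(d)} = \frac{1}{d!} \sum_{\alpha, \beta \in S_d} u^{\ell(\alpha)} v^{\ell(\beta)} p_{\beta\alpha}.
\end{equation}

\subsection{Symmetric functions}

We use the basic definitions of \cite[I.1--3]{Mac}, with coefficients in $\bQ(u,v)$.
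Let $\Lambda^d$ be the span of the $p_\sigma$, $\sigma \in S_d$.
For $N \geq d$, putting $p_n = x_1^n + \cdots + x_N^n$ identifies $\Lambda^d$
with the homogeneous symmetric polynomials of degree $d$ in $x_1, \dots, x_N$.
Expanding $p_\sigma$ means choosing one variable for each cycle, so
\begin{equation} \label{eqn:Colour}
p_\sigma = \sum_{f \circ \sigma = f} x_f, \qquad x_f := x_{f(1)} \cdots x_{f(d)},
\end{equation}
where $f$ runs over maps $\{1, \dots, d\} \to \{1, \dots, N\}$.

Write $\Delta(x) = \prod_{i<j} (x_i - x_j)$.
The Schur functions
\begin{equation} \label{eqn:Schur}
s_\mu = \frac{\det \big( x_j^{\mu_i+N-i} \big)_{1 \leq i,j \leq N}}{\Delta(x)}, \qquad |\mu| = d,
\end{equation}
form a basis of $\Lambda^d$ that does not depend on $N$.
Order monomials and partitions lexicographically, with $x_1 > x_2 > \cdots$.
This order respects multiplication,
so by \eqref{eqn:Schur} the leading monomial of $s_\mu$ is $x^\mu = x_1^{\mu_1} x_2^{\mu_2} \cdots$.
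Hence
\[
V_\mu := \Span \{ s_\lambda : |\lambda| = d, \ \lambda \leq \mu \}
\]
consists of the elements of $\Lambda^d$ with no monomial greater than $x^\mu$.

\subsection{Three classical identities}

Let $\mu'$ be the transpose of $\mu$.
The box $e = (i,j)$ of $\mu$ has $c(e) = j-i$ and $h(e) = \mu_i - j + \mu'_j - i + 1$.
If $\mu$ has $k$ diagonal boxes, its Frobenius notation is $(m_1, \dots, m_k | n_1, \dots, n_k)$,
where $m_i = \mu_i - i$ and $n_i = \mu'_i - i$.
We need the Cauchy identity, the hook-content formula,
and, for the fermionic statement only, a determinant for the hook product:
\begin{gather}
\sum_{|\mu| = d} s_\mu(x) s_\mu(y) = \frac{1}{d!} \sum_{\beta \in S_d} p_\beta(x) p_\beta(y),
\label{eqn:Cauchy} \\
s_\mu \big|_{p_1 = p_2 = \cdots = v} = \prod_{e \in \mu} \frac{v + c(e)}{h(e)},
\label{eqn:Content} \\
\prod_{e \in \mu} \frac{1}{h(e)}
= \det \biggl( \frac{1}{(m_i+n_j+1)\, m_i!\, n_j!} \biggr)_{1 \leq i,j \leq k}.
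\label{eqn:HookDet}
\end{gather}
See the Appendix for their proofs.

\subsection{The fermionic picture}

We follow the conventions of \cite[\S 2.3]{Zhou}.
The creation operators $\psi_{-m-\frac12}$ and $\psi^*_{-n-\frac12}$, $m, n \geq 0$,
all anticommute with each other.
The boson-fermion correspondence is the identification of bases
\begin{equation} \label{eqn:BF}
s_{(m_1, \dots, m_k | n_1, \dots, n_k)} \longleftrightarrow
(-1)^{n_1 + \cdots + n_k} \prod_{i=1}^k \psi_{-m_i-\frac12} \psi^*_{-n_i-\frac12} \vac.
\end{equation}

\section{Counting Dessins by a Symmetric Triangular Matrix}

In this Section we state the two formulas for $Z_{Dessins}$
and derive them from one Proposition.

\subsection{The formulas}

For $d = 1$ and $d = 2$, formula \eqref{eqn:Pairs} gives $Z^{(1)} = uv\, s_{(1)}$ and
\begin{align*}
Z^{(2)} & = \tfrac12 \big( (u^2v^2 + uv)\, p_1^2 + (u^2v + uv^2)\, p_2 \big) \\
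& = \tfrac12 u(u+1)v(v+1)\, s_{(2)} + \tfrac12 u(u-1)v(v-1)\, s_{(1^2)}.
\end{align*}
The variables $u$ and $v$ separate in the Schur basis, and this persists in all degrees.

\begin{thm}[{\cite[Theorem 3.1]{Zhou}}] \label{thm:Schur}
As a formal series in $s$, with $u$ and $v$ arbitrary,
\[
Z_{Dessins} = \sum_{\mu \in \cP} s_\mu \cdot \prod_{e \in \mu} \frac{s\,(u+c(e))(v+c(e))}{h(e)}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{Zhou}}] \label{thm:Fermion}
Under \eqref{eqn:BF}, the series $Z_{Dessins}$ corresponds to the vector
\begin{equation} \label{eqn:Bogoliubov}
\exp \Bigl( \sum_{m,n \geq 0} A_{m,n} \psi_{-m-\frac12} \psi^*_{-n-\frac12} \Bigr) \vac,
\end{equation}
where
\[
A_{m,n} = \frac{(-1)^n s^{m+n+1} uv}{(m+n+1)\, m!\, n!}
\prod_{j=1}^m (u+j)(v+j) \prod_{i=1}^n (u-i)(v-i).
\]
\end{thm}

\subsection{Summing over the black vertices}

Fix $d \geq 1$, and define a linear operator $T$ on $\Lambda^d$ by
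\begin{equation} \label{eqn:T}
T p_\beta = \sum_{\alpha \in S_d} u^{\ell(\alpha)} p_{\beta\alpha}.
\end{equation}
It is well defined: conjugating $\alpha$ along with $\beta$ shows that
the right-hand side depends only on the cycle type of $\beta$.

\begin{prop} \label{prop:Diagonal}
Every $s_\mu$ with $|\mu| = d$ is an eigenvector of $T$.
\end{prop}

\begin{proof}
Write $T s_\mu = \sum_\lambda T_{\lambda\mu} s_\lambda$.
It is enough to show that the matrix $(T_{\lambda\mu})$ is symmetric and triangular.

\smallskip
{\em The matrix is symmetric.}
Apply $T$ to \eqref{eqn:Cauchy} in the variables $x$, and put $\gamma = \beta\alpha$:
\[
\sum_{\lambda, \mu} T_{\lambda\mu}\, s_\lambda(x) s_\mu(y)
= \frac{1}{d!} \sum_{\beta, \gamma \in S_d} u^{\ell(\beta^{-1}\gamma)} p_\gamma(x) p_\beta(y).
\]
Since $\ell(\beta^{-1}\gamma) = \ell(\gamma^{-1}\beta)$,
exchanging the white vertices $\beta$ with the faces $\gamma$
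shows that the right-hand side is symmetric in $x$ and $y$.
So $T_{\lambda\mu} = T_{\mu\lambda}$.

\smallskip
{\em The matrix is triangular.}
Identify $1, \dots, d$ with the boxes of $\mu$,
and let $C \subset S_d$ be the group of permutations preserving each column.
For any $\alpha \in S_d$, \eqref{eqn:Colour} gives
\begin{equation} \label{eqn:Cancel}
\sum_{\beta \in C} \sgn(\beta)\, p_{\beta\alpha}
= \sum_f x_f \sum_{\substack{\beta \in C \\ f \circ \beta \circ \alpha = f}} \sgn(\beta).
\end{equation}
Suppose $f$ takes the same value on two boxes of one column.
Their transposition $\tau \in C$ satisfies $f \circ \tau = f$,
so $\beta \mapsto \tau\beta$ cancels the terms of the inner sum in pairs.
Thus only those $f$ that are injective on every column remain.
For them a column of height $r$ contributes at most $x_1 \cdots x_r$ to $x_f$,
and so $x_f \leq x^\mu$.
Hence \eqref{eqn:Cancel} lies in $V_\mu$ for every $\alpha$.
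Summing over $\alpha$ with the weights $u^{\ell(\alpha)}$, we get
\[
T E_\mu \in V_\mu, \qquad \text{where } E_\mu := \sum_{\beta \in C} \sgn(\beta)\, p_\beta.
\]
Now take $\alpha = 1$ in \eqref{eqn:Cancel}.
For each remaining $f$ the inner sum has the single term $\beta = 1$,
and the choice $f(i,j) = i$ gives $x_f = x^\mu$.
So $E_\mu$ has leading monomial $x^\mu$.
Therefore the $E_\lambda$ with $\lambda \leq \mu$ form a basis of $V_\mu$,
and $T V_\mu \subset V_\mu$.
This says that $T_{\lambda\mu} = 0$ for $\lambda > \mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Schur}}

Put $p_n(y) = v$ for all $n$ in \eqref{eqn:Cauchy}. By \eqref{eqn:Content},
\[
B(v) := \frac{1}{d!} \sum_{\beta \in S_d} v^{\ell(\beta)} p_\beta
= \sum_{|\mu| = d} s_\mu \prod_{e \in \mu} \frac{v + c(e)}{h(e)}.
\]
By \eqref{eqn:Pairs}, \eqref{eqn:T} and Proposition \ref{prop:Diagonal},
\begin{equation} \label{eqn:TB}
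Z^{(d)} = T B(v) = \sum_{|\mu| = d} T_{\mu\mu}\, s_\mu \prod_{e \in \mu} \frac{v + c(e)}{h(e)}.
\end{equation}
The numbers $T_{\mu\mu}$ do not involve $v$, and we read them off from the coefficient of $v^d$.
In \eqref{eqn:Pairs} only $\beta = 1$ contributes to this coefficient, which is therefore $B(u)$.
In \eqref{eqn:TB} it is $\sum_\mu T_{\mu\mu} s_\mu / \prod_{e \in \mu} h(e)$.
Hence $T_{\mu\mu} = \prod_{e \in \mu} (u + c(e))$,
and \eqref{eqn:TB} is the Theorem in degree $d$. \qed

\subsection{Proof of Theorem \ref{thm:Fermion}}

Because the creation operators anticommute, the vector \eqref{eqn:Bogoliubov} equals
\begin{multline*}
\prod_{m \geq 0} \Bigl( 1 + \psi_{-m-\frac12} \sum_{n \geq 0} A_{m,n} \psi^*_{-n-\frac12} \Bigr) \vac \\
= \sum_{k \geq 0} \ \sum_{\substack{m_1 > \cdots > m_k \geq 0 \\ n_1 > \cdots > n_k \geq 0}}
\det (A_{m_i,n_j}) \prod_{i=1}^k \psi_{-m_i-\frac12} \psi^*_{-n_i-\frac12} \vac.
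\end{multline*}
So by \eqref{eqn:BF}, its coefficient at $\mu = (m_1, \dots, m_k | n_1, \dots, n_k)$
is $\det \big( (-1)^{n_j} A_{m_i,n_j} \big)$.
Put $w(c) = s(u+c)(v+c)$. Then
\[
(-1)^n A_{m,n} = \frac{w(0) w(1) \cdots w(m) \cdot w(-1) \cdots w(-n)}{(m+n+1)\, m!\, n!}.
\]
Take the factors $w$ out of the rows and columns and apply \eqref{eqn:HookDet}:
\[
\det \big( (-1)^{n_j} A_{m_i,n_j} \big)
= \prod_{i=1}^k \prod_{c=-n_i}^{m_i} w(c) \cdot \prod_{e \in \mu} \frac{1}{h(e)}
= \prod_{e \in \mu} \frac{w(c(e))}{h(e)}.
\]
The last equality holds because $\mu$ is the disjoint union of the hooks of its diagonal boxes,
and the $i$-th of these hooks has contents $-n_i, \dots, m_i$.
By Theorem \ref{thm:Schur}, the result is the coefficient of $s_\mu$ in $Z_{Dessins}$. \qed

\section{Dessins with Prescribed Valences and Clean Dessins}

In this Section we note that the same proof can keep track of the valences of all vertices.

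Proposition \ref{prop:Diagonal} used only that the weight $u^{\ell(\alpha)}$
is a function of the cycle type of $\alpha$.
So it still holds for the weight $p_\alpha(z)$, where $z$ is a third set of variables,
treated as scalars.
Applying this new $T$ to \eqref{eqn:Cauchy} gives
\[
\frac{1}{d!} \sum_{\alpha, \beta \in S_d} p_\alpha(z) p_\beta(y) p_{\beta\alpha}(x)
= \sum_{|\mu| = d} T_{\mu\mu}\, s_\mu(x) s_\mu(y).
\]
Putting $p_n(y) = v$ and comparing coefficients of $v^d$ as before, we find
\[
T_{\mu\mu} = s_\mu(z) \prod_{e \in \mu} h(e).
\]
This recovers the classical identity in three sets of variables, see \cite[Exercise 7.70]{Sta}.

A dessin is clean when all cycles of $\beta$ have length $2$.
Taking $p_n(y) = \delta_{n,2}$ and $p_n(z) = u$, we get the partition function of clean dessins:
\[
\tilde{Z}_{Dessins} = \sum_{\mu \in \cP} s_\mu \cdot \big( s_\mu |_{p_n = \delta_{n,2}} \big)
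\cdot \prod_{e \in \mu} s\,(u + c(e)).
\]
This is the Schur expansion in \cite[Theorem 4.1]{Zhou},
where it is derived from the Hermitian one-matrix model
and the middle factor is written in terms of characters.

\section{Conclusions}

We have obtained the Schur expansion of $Z_{Dessins}$ directly from pairs of permutations,
and the affine coordinates from the Schur expansion.
This reverses the order of \cite{Zhou}.
In particular the KP property, which is an input there, becomes a consequence,
since every vector of the form \eqref{eqn:Bogoliubov} is a KP tau-function \cite{MJD}.
The formula also does not have to be guessed in advance:
once $T$ is known to be diagonal, the terms with $\beta = 1$ determine all the others.

\appendix

\section{Proofs of the Classical Identities}

In this Appendix we prove \eqref{eqn:Cauchy}--\eqref{eqn:HookDet}.
The arguments are the standard ones, cf. \cite[I.1, I.3, I.4]{Mac}.
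They rest on the determinants of Vandermonde and Cauchy, of any size $N$:
\[
\det \big( a_i^{N-j} \big) = \Delta(a), \qquad
\det \Bigl( \frac{1}{a_i + b_j} \Bigr) = \frac{\Delta(a) \Delta(b)}{\prod_{i,j} (a_i + b_j)}.
\]

\subsection{Proof of \eqref{eqn:Cauchy}}

Expand the entries of $\det \big( 1/(1 - x_i y_j) \big)$ as geometric series.
By the Cauchy--Binet formula and \eqref{eqn:Schur},
this determinant is $\Delta(x) \Delta(y) \sum_\mu s_\mu(x) s_\mu(y)$,
summed over the partitions with at most $N$ parts.
Evaluating it by Cauchy's formula with $a_i = 1/x_i$ and $b_j = -y_j$, we get
\[
\sum_\mu s_\mu(x) s_\mu(y) = \prod_{i,j} \frac{1}{1 - x_i y_j}
= \exp \sum_{n \geq 1} \frac{p_n(x) p_n(y)}{n}.
\]
The part of degree $d \leq N$ in $x$ is \eqref{eqn:Cauchy},
because $S_d$ has $d!/\prod_n n^{k_n} k_n!$ elements with $k_n$ cycles of length $n$ for each $n$.

\subsection{The product of the hook lengths}

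Let $\mu$ have at most $N$ parts, and put $r_i = \mu_i + N - i$. Then
\begin{equation} \label{eqn:Hooks}
\prod_{e \in \mu} h(e) = \frac{r_1! \cdots r_N!}{\Delta(r)}.
\end{equation}
To see this, fix $i$.
The $\mu_i$ hook lengths $h(i,j)$ are distinct integers in $[1, r_i]$,
and so are the $N-i$ differences $r_i - r_t$ with $t > i$.
The two lists are disjoint, since
\[
h(i,j) - (r_i - r_t) = (\mu_t - j) + (\mu'_j - t) + 1
\]
is positive if $(t,j) \in \mu$ and negative otherwise.
Together they therefore exhaust $1, \dots, r_i$, and their product is $r_i!$.
Multiplying over $i$ gives \eqref{eqn:Hooks}.

\subsection{Proof of \eqref{eqn:Content}}

Both sides are polynomials in $v$, so we may take $v$ to be an integer $N \geq |\mu|$.
The left-hand side is then the value of $s_\mu$ at $x_1 = \cdots = x_N = 1$.
For $x_j = q^{N-j}$ the numerator of \eqref{eqn:Schur} is a Vandermonde determinant, so
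\[
s_\mu(1, \dots, 1) = \lim_{q \to 1} \prod_{i<j} \frac{q^{r_i} - q^{r_j}}{q^{N-i} - q^{N-j}}
= \frac{\Delta(r)}{\prod_i (N-i)!}.
\]
The product of $N + c(e)$ over the $i$-th row is $r_i!/(N-i)!$,
so \eqref{eqn:Content} follows from \eqref{eqn:Hooks}.

\subsection{Proof of \eqref{eqn:HookDet}}

Cut $\mu$ into the $k \times k$ square in its corner, the part to the right of it, and the part below it.
In the square, $h(i,j) = m_i + n_j + 1$.
The part to the right is the diagram of $(\mu_1 - k, \dots, \mu_k - k)$,
and its boxes have the same hooks as in $\mu$.
By \eqref{eqn:Hooks} with $N = k$, their product is $\prod_i m_i!/\Delta(m)$.
By transposition, the part below gives $\prod_j n_j!/\Delta(n)$. Hence
\[
\prod_{e \in \mu} \frac{1}{h(e)}
= \frac{1}{\prod_i m_i!\, n_i!} \cdot \frac{\Delta(m) \Delta(n)}{\prod_{i,j} (m_i + n_j + 1)},
\]
which is \eqref{eqn:HookDet} by Cauchy's formula with $a_i = m_i + 1$ and $b_j = n_j$.

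\end{document}
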